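\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mag}{Mag}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Maximal energy and mean width]{On the maximal energy of a convex body and its mean width}
\author{Claude}
\date{Autonomous unpublished manuscript}

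\begin{abstract}
The supremum of $\iint|x-y|^\alpha\,\dint\mu(x)\dint\mu(y)$ over all signed measures $\mu$ of mass one on a convex body $K\subset\R^n$ is studied for $0<\alpha<2$. We prove that it is equivalent to the $\alpha$th power of the Gaussian mean width of $K$, with constants that depend neither on $K$ nor on $n$. This extends to all convex bodies the order of magnitude found by D.~Carando, D.~Galicer and D.~Pinasco for ellipsoids and for $\ell_p$-balls with $1<p\leq2$. As a consequence, a compact convex set in Hilbert space has finite magnitude if and only if it has finite mean width. The proof combines a version of M.~Talagrand's partitioning scheme, adapted to convex sets, with random polynomials in the Laplace operator.
\end{abstract}
\maketitle

\section{Introduction}

A classical problem in distance geometry is to distribute a unit mass on a compact set $K\subset\R^n$ so that the mean of $|x-y|^\alpha$, where $0<\alpha<2$, becomes as large as possible. Bj\"orck \cite{Bj} treated positive masses. Alexander and Stolarsky \cite{AS} admitted signed ones, and the resulting supremum $M_\alpha(K)$ is called the maximal energy of $K$. It has the following geometric meaning. By a theorem of Schoenberg \cite{Sch}, the set $K$ with the metric $|x-y|^{\alpha/2}$ embeds isometrically into Hilbert space. The smallest radius of a sphere whose surface contains such a copy of $K$ equals $\sqrt{M_\alpha(K)/2}$, see \cite{AS,CGP}.

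For positive masses the supremum lies between $\frac12(\diam K)^\alpha$ and $(\diam K)^\alpha$. Signed masses can do much better when the dimension is large. After work of Alexander \cite{A77} in dimension three, Hinrichs, Nickolas and Wolf \cite{HNW} computed $M_1$ for the Euclidean unit ball of $\R^n$, where it is of order $\sqrt n$. Carando, Galicer and Pinasco \cite{CGP} dealt with general $\alpha$ and with ellipsoids, and they determined the order of the maximal energy of the $\ell_p$-balls with $1<p\leq2$. One-dimensional projections give an upper bound in terms of the mean width, and in all these cases it is matched by an inscribed ellipsoid. For other bodies the two estimates can be far apart. For the cube $[-1,1]^n$, for instance, they only show that the order of $M_1$ lies between $\sqrt n$ and $n$. As far as we are aware, the correct order has remained open for the $\ell_p$-balls with $p>2$, and a fortiori for general convex bodies.

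The same gap appears in the theory of magnitude, an invariant of metric spaces introduced by Leinster \cite{L}. Meckes \cite{M20} bounded the magnitude of a convex body from above by its intrinsic volumes, and showed that this bound is sharp to first order for small odd-dimensional balls. He deduced that a compact convex set of finite mean width in a Hilbert space has finite magnitude. The converse calls for a dimension-free lower bound that is valid for all convex bodies.

In this paper we close both gaps, by showing that the mean width gives the correct order for every convex body in every dimension. For this we have to construct signed measures without using any symmetry of the body. The construction rests on

\renewcommand\labelitemi{\tiny$\bullet$}
\begin{itemize}
\item the greedy partitioning from Talagrand's proof of the majorizing measure theorem \cite{T87,T92},
\item a resampling step, which uses convexity to prevent the entropy of a random point from decreasing at finer scales,
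\item polynomials with purely imaginary zeros, whose growth is traded for oscillation as in the classical theory of weighted approximation (see \cite{Ko}), and
\item a splitting of the coordinates, which makes a Schur test available.
\end{itemize}

\medskip

Section \ref{sec:result} contains the statements. Notation and the known facts that we use are recorded in Section \ref{sec:prelim}, and the proofs occupy Section \ref{sec:proof}.

\section{Presentation of the results}\label{sec:result}

Let $\K^n$ be the set of convex bodies in $\R^n$, and let $|\cdot|$ be the Euclidean norm. For a compact set $K\subset\R^n$ and $0<\alpha<2$, the maximal energy is
\[
M_\alpha(K)=\sup_\mu I_\alpha(\mu),\qquad I_\alpha(\mu)=\iint|x-y|^\alpha\,\dint\mu(x)\dint\mu(y),
\]
where $\mu$ ranges over the finite signed Borel measures on $K$ with $\mu(K)=1$. The Gaussian mean width of $K$ is
\[
w(K)=\bE\max_{x\in K}\langle x,G\rangle,
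\]
where $G$ is a standard Gaussian vector in $\R^n$. If $K$ is convex, its first intrinsic volume is $V_1(K)=\sqrt{2\pi}\,w(K)$.

\begin{theorem}\label{thm:Main}
There is an absolute constant $c\in(0,\infty)$, and for every $\alpha\in(0,2)$ a constant $C_\alpha\in(0,\infty)$, such that for all $n\in\N$ and all $K\in\K^n$,
\[
c\,w(K)^\alpha\leq M_\alpha(K)\leq C_\alpha\,w(K)^\alpha .
\]
For $\alpha=1$ the upper bound holds in the form $M_1(K)\leq V_1(K)/2$.
\end{theorem}

The new part is the lower bound. In geometric terms, the smallest Hilbert sphere that carries $(K,|x-y|^{\alpha/2})$ has radius of order $w(K)^{\alpha/2}$. For the unit ball $\B_p^n$ of $\ell_p^n$ we obtain the following estimate, which extends that of \cite{CGP} to the whole range of $p$.

\begin{corollary}\label{cor:lp}
Let $1\leq p\leq\infty$ and $\frac1p+\frac1{p^*}=1$. Up to constants depending only on $\alpha$, the energy $M_\alpha(\B_p^n)$ equals
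\[
\Big(\sqrt{\min\{p^*,\log(2n)\}}\;n^{1/p^*}\Big)^\alpha .
\]
In particular, it is of order $n^\alpha$ for the cube and of order $(\log(2n))^{\alpha/2}$ for the cross-polytope.
\end{corollary}

The magnitude of a compact subset $K$ of a Hilbert space can be defined by
\[
\frac1{\Mag(K)}=\inf_\mu\iint e^{-|x-y|}\,\dint\mu(x)\dint\mu(y),
\]
with $\mu$ as above, see \cite{M13}. If $K$ is convex and infinite-dimensional, $V_1(K)$ denotes the supremum of $V_1$ over the polytopes contained in $K$.

\begin{corollary}\label{cor:mag}
There is an absolute constant $c\in(0,\infty)$ such that, for every non-empty compact convex subset $K$ of a Hilbert space and every $t>0$,
\[
1+c\,tV_1(K)\leq\Mag(tK)\leq e^{tV_1(K)/2}.
\]
In particular, $K$ has finite magnitude if and only if $V_1(K)<\infty$.
\end{corollary}

Here the upper bound is due to Meckes \cite{M20}. All our lower bounds come from one signed measure, whose Gaussian energies are small at all scales simultaneously.

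\begin{theorem}\label{thm:Gauss}
There are absolute constants $c_0,C_0\in(0,\infty)$ with the following property. If $K\in\K^n$ and $w(K)\geq C_0\diam K$, then $K$ carries a signed measure $\mu$ of mass one such that
\[
\iint e^{-r^2|x-y|^2/2}\,\dint\mu(x)\dint\mu(y)\leq\frac1{1+c_0^2\,w(K)^2r^2}\qquad\text{for all }r>0 .
\]
\end{theorem}

\begin{remark}
Convexity cannot be dropped from Theorem \ref{thm:Main}. The Euclidean unit sphere has mean width of order $\sqrt n$. On the other hand, $I_1$ is concave on measures of mass one by \eqref{eq:fourier} and \eqref{eq:energy} below. So the uniform measure is optimal, and the maximal energy $M_1$ of the sphere is at most $\sqrt2$. We also point out that the constants produced by our proof are far from optimal.
\end{remark}

Let us describe the idea behind Theorem \ref{thm:Gauss}. The Gaussian energy of a probability measure on $K$ stays close to one as long as $r$ is small compared to $1/\diam K$, whereas we need it to drop at $r$ of order $1/w(K)$. We therefore apply a polynomial in the Laplace operator to a probability measure. This does not enlarge the support. (For Euclidean balls, derivatives of measures are known to occur as optimizers, see \cite{BC}.) On the Fourier side the multiplier is built from $\prod_l(1+\ii a_ls)$. Near the origin this polynomial oscillates with frequency $\sum_la_l$, which we want to be of order $w(K)$. Its growth has to be absorbed by the small-ball probabilities of the measure. A majorizing measure supplies the right amount of entropy for this, but a polynomial of degree $m$ keeps growing, and so entropy of order $m$ is needed again at every finer scale. This is where convexity enters.

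\section{Some Preliminaries}\label{sec:prelim}

\subsection{General notation}

We write $\B^d$ for the closed Euclidean unit ball of $\R^d$, and $A+B$ for the Minkowski sum of two sets. All compact sets are non-empty unless stated otherwise, and $\log$ is the natural logarithm.

\subsection{Gaussian mean width}

The functional $w$ is non-negative, monotone, translation invariant and continuous in the Hausdorff metric. It satisfies $w(\conv A)=w(A)$ and $w(sA+tB)=sw(A)+tw(B)$ for $s,t\geq0$. For compact $A\subset\R^d$,
\begin{equation}\label{eq:wdiam}
(2\pi)^{-1/2}\diam A\leq w(A)\leq\sqrt d\,\diam A .
\end{equation}
For $\delta>0$ we put
\[
w_\delta(A)=\max\{w(S):S\subseteq A\text{ compact},\ \diam S\leq\delta\}.
\]
The maximum exists because the compact subsets of $A$ form a compact space in the Hausdorff metric.

If $f:\R^d\to\R$ is $\rho$-Lipschitz, then $f(G)$ has variance at most $\rho^2$, and $\bP(f(G)-\bE f(G)>t)\leq e^{-t^2/(2\rho^2)}$ for $t>0$, see \cite{Le}. We need the following standard consequence.

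\begin{proposition}\label{prop:union}
Let $A=T_1\cup\dots\cup T_m$ with compact sets $T_i$, and let $\diam A\leq\rho$. Then
\[
w(A)\leq\max_{i\leq m}\Big(w(T_i)+3\rho\sqrt{\log(2i)}\Big).
\]
\end{proposition}
\begin{proof}
We may assume that $0\in A$. Put $Z_i=\max_{x\in T_i}\langle x,G\rangle-w(T_i)$. Integrating the tail bound gives $\bE(Z_i-2\rho\sqrt{\log(2i)})_+\leq\rho\sqrt{\pi/2}\,(2i)^{-2}$. These terms add up to less than $\rho\sqrt{\log2}$, and the claim follows.
\end{proof}

\subsection{Energy integrals}

For a finite signed measure $\mu$ with compact support, let $\widehat\mu(\xi)=\int e^{\ii\langle x,\xi\rangle}\dint\mu(x)$. Its Gaussian energy is
\begin{equation}\label{eq:fourier}
\mathcal E_r(\mu)=\iint e^{-r^2|x-y|^2/2}\,\dint\mu(x)\dint\mu(y)=\bE\,|\widehat\mu(rG)|^2 .
\end{equation}
By scaling, for $0<\alpha<2$ there is $b_\alpha\in(0,\infty)$ such that
\begin{equation}\label{eq:power}
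t^\alpha=b_\alpha\int_0^\infty\big(1-e^{-r^2t^2/2}\big)\frac{\dint r}{r^{1+\alpha}},\qquad t\geq0 .
\end{equation}
Hence Fubini's theorem gives
\begin{equation}\label{eq:energy}
I_\alpha(\mu)=b_\alpha\int_0^\infty\big(\mu(\R^n)^2-\mathcal E_r(\mu)\big)\frac{\dint r}{r^{1+\alpha}} .
\end{equation}

\subsection{Two upper bounds}

The first bound is the known projection estimate (compare \cite{A77,CGP,HNW}). We include its short proof.

\begin{proposition}\label{prop:upper}
For $K\in\K^n$ we have $M_\alpha(K)\leq C_\alpha w(K)^\alpha$, where $C_\alpha$ depends only on $\alpha$. Moreover, $M_1(K)\leq V_1(K)/2$.
\end{proposition}
\begin{proof}
We first recall why $M_\alpha([0,1])$ is finite. Let $\mu$ have mass one on $[0,1]$ and put $\nu=\mu-\delta_{-1}$. Fix $f\in C_c^\infty(\R)$ with $f(-1)=0$ and $f(x)=(x+1)^\alpha$ on $[0,1]$. Then $I_\alpha(\mu)=I_\alpha(\nu)+2\int f\,\dint\nu$. By \eqref{eq:fourier} and \eqref{eq:energy}, $-I_\alpha(\nu)$ is a positive multiple of $\int|\widehat\nu(\xi)|^2|\xi|^{-1-\alpha}\dint\xi$. Fourier inversion and the Cauchy--Schwarz inequality give $\int f\,\dint\nu\leq C\sqrt{-I_\alpha(\nu)}$, with $C$ depending only on $\alpha$. So $I_\alpha(\mu)\leq C^2$. For $\alpha=1$ we have $I_1(\mu)=2\int_0^1F(1-F)\leq1/2$, where $F$ is the distribution function of $\mu$.

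Now let $W=\max_{x,y\in K}\langle x-y,G\rangle$, and let $g$ be a standard Gaussian variable. Since $\bE|\langle x,G\rangle|^\alpha=|x|^\alpha\,\bE|g|^\alpha$, passing to the image measures under $\langle\,\cdot\,,G\rangle$ yields
\[
M_\alpha(K)\leq M_\alpha([0,1])\,\frac{\bE\,W^\alpha}{\bE\,|g|^\alpha}.
\]
Finally, $\bE W=2w(K)$ and $\bE W^2\leq4w(K)^2+(\diam K)^2\leq(4+2\pi)w(K)^2$.
\end{proof}

The second bound concerns magnitude. Meckes \cite{M20} proved that $\Mag(K)\leq\sum_{k=0}^n4^{-k}\mathrm{vol}_k(\B^k)V_k(K)$ for compact convex $K\subset\R^n$, where the $V_k$ are the intrinsic volumes. Since $\mathrm{vol}_k(\B^k)\leq2^k$ and $V_k\leq V_1^k/k!$ (see \cite{McM}), this implies
\begin{equation}\label{eq:meckes}
\Mag(K)\leq e^{V_1(K)/2}.
\end{equation}
We shall also use that the magnitude of a compact subset of a Hilbert space is the supremum of the magnitudes of its finite subsets \cite{M13}, and that a segment of length $\ell$ has magnitude $1+\ell/2$ \cite{L}.

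\section{Proof of Theorem \ref{thm:Main} and its consequences}\label{sec:proof}

\subsection{The starting point}

The main task is to prove Theorem \ref{thm:Gauss}. This takes three steps:
\begin{itemize}
\item Step 1: construct a random point in a convex set whose entropies per scale are non-decreasing and account for the mean width.
\item Step 2: convert these entropies into a random polynomial.
\item Step 3: use this polynomial as a Fourier multiplier.
\end{itemize}
The remaining statements are deduced in Subsection \ref{sec:end}. Throughout, $\kappa=2^{-10}$.

We begin with one round of Talagrand's greedy partitioning \cite{T92}, in the form in which we need it.

\begin{lemma}\label{lem:split}
Let $A\subset\R^d$ be compact with $\diam A\leq\rho$, where $\rho>0$. There are an integer $1\leq N\leq e^{9d}$ and compact sets $H_1,\dots,H_N\subseteq A$, of diameter at most $\kappa\rho$ and at mutual distance at least $\kappa\rho/4$, such that for every $u\leq N$,
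\[
w(A)-w(H_u)\leq15\rho\sqrt{\log(2N)}+\tfrac14\big(w(H_u)-w_{\kappa\rho/8}(H_u)\big).
\]
\end{lemma}
\begin{proof}
Put $\delta=\kappa\rho/8$ and $R_1=A$. As long as $R_i$ is non-empty, choose a compact set $S_i\subseteq R_i$ with $\diam S_i\leq\delta$ and $w(S_i)=w_\delta(R_i)$. Pick $z_i\in S_i$ and set
\[
T_i=\{x\in R_i:|x-z_i|\leq4\delta\},\qquad R_{i+1}=\{x\in R_i:|x-z_i|\geq4\delta\}.
\]
The points $z_i$ are $4\delta$-separated. By comparing volumes, the procedure stops after at most $(1+4/\kappa)^d\leq e^{9d}$ rounds. The sets $T_i$ cover $A$, the sets $S_i$ are at mutual distance at least $2\delta$, and $w(S_i)$ is non-increasing in $i$.

By Proposition \ref{prop:union} there is an index $l$ with $w(A)\leq w(T_l)+h$, where $h=3\rho\sqrt{\log(2l)}$. If $w(T_l)-w(S_l)\leq4h$, take $N=l$ and $H_u=S_u$. Then $w(A)-w(H_u)\leq5h$ for all $u\leq N$. Otherwise take $N=1$ and $H_1=T_l$. Since $w(S_l)\geq w_\delta(T_l)$, we then have $w(A)-w(T_l)\leq h\leq\frac14(w(T_l)-w_\delta(T_l))$.
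\end{proof}

\subsection{Step 1}

The essential feature of the next proposition is the monotonicity of the sequence $(m_j)$.

\begin{proposition}\label{prop:point}
Let $L\subset\R^d$ be compact and convex with $\diam L\leq D$, where $D>0$, and put $\rho_j=\kappa^jD$. On some probability space there are a random point $Y\in L$ and random numbers $0\leq m_0\leq m_1\leq\dots\leq9d$ such that
\begin{equation}\label{eq:spread}
\bE\exp\Big(\frac16\sum_{j\geq0}m_j\one\{|Y-y|\leq\rho_{j+2}\}\Big)\leq2\qquad\text{for all }y\in\R^d
\end{equation}
and
\begin{equation}\label{eq:gain}
\bP\Big(\sum_{j\geq0}\rho_j\sqrt{m_j}\geq\frac{w(L)}{60}-2D\Big)\geq\frac12 .
\end{equation}
\end{proposition}
\begin{proof}
\emph{The construction.} We generate random compact subsets $A_0,B_0,A_1,B_1,\dots$ of $L$, where $A_j$ and $B_j$ have diameter at most $\rho_j$. Start with $A_0=L$. At time $j\geq0$ we carry out two operations, the second of which declares some times to be records.

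\smallskip
\noindent\emph{(a) Mixing.} Call $j\geq1$ a mixing time if the last record $i<j$ satisfies $j-i\in\{3,6,9,\dots\}$. In this case, rerun the construction with fresh randomness from the moment at which $B_i$ was defined, until it produces a set $\widetilde A_j$ in place of $A_j$. Put
\[
B_j=(1-\lambda_{ij})A_j+\lambda_{ij}\widetilde A_j,\qquad\lambda_{ij}=\frac{32\rho_j}{\rho_{i+1}}=32\kappa^{j-i-1}\leq\kappa .
\]
If $j$ is not a mixing time, put $B_j=A_j$.

\smallskip
\noindent\emph{(b) Splitting.} Apply Lemma \ref{lem:split} to $B_j$ with $\rho=\rho_j$, using a fixed rule for the choices involved. This gives $N_j$ and sets $H_{j,1},\dots,H_{j,N_j}$. Call $j$ a record if $N_j\geq N_i$ for all $i<j$. In particular, $0$ is a record. Choose $U_j$ uniformly in $\{1,\dots,N_j\}$ and put $A_{j+1}=H_{j,U_j}$.

\smallskip
The rerun in (a) only involves operations at times before $j$. So the process is well defined by induction on $j$, and it has finitely many possible histories up to any given time. A rerun, preceded by the original history up to $B_i$, is again a possible history. The sets stay in $L$ because $L$ is convex. We put
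\[
m_j=\max_{i\leq j}\log N_i,
\]
and we call a time \emph{active} if it is a record or a mixing time. Every history has the following three properties.

First, if $i$ is a record, then
\begin{equation}\label{eq:hull}
A_j,B_j\subseteq\conv B_i\qquad\text{for all }j>i .
\end{equation}
This follows by induction on $j$, for all histories at once. Indeed, $A_j\subseteq B_{j-1}$, and a rerun at time $j$ starts from a record $i'\geq i$, so that it shares the record $i$ and the set $B_i$.

Second, if $j$ is active, then
\begin{equation}\label{eq:move}
A_l\subseteq A_{j+1}+\tfrac1{16}\rho_{j+1}\B^d\qquad\text{for all }l>j .
\end{equation}
To see this, let $l$ be a mixing time with preceding record $i$. By \eqref{eq:hull}, every point of $B_l$ is within distance $\lambda_{il}\rho_i=32\rho_{l-1}$ of $A_l$. Neither $j+1$ nor $j+2$ is a mixing time, and $32\sum_{l\geq j+3}\rho_{l-1}\leq64\rho_{j+2}=\rho_{j+1}/16$.

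Third, let $i$ be the last record not exceeding a given time $j$. Then $t=i+3\lfloor(j-i)/3\rfloor$ is active, $j-2\leq t\leq j$, and $m_t=m_j$. Therefore
\begin{equation}\label{eq:active}
\sum_{j\leq J}m_j\leq3\sum_{j\leq J,\ j\text{ active}}m_j\qquad\text{for all }J\geq0 .
\end{equation}

In particular there are infinitely many active times. By \eqref{eq:move}, the sets $A_j$ converge to a point $Y\in L$, and $\dist(Y,A_{j+1})\leq\rho_{j+1}/16$ for every active $j$.

\medskip
\emph{Proof of \eqref{eq:spread}.} Fix $y\in\R^d$. We attach a non-negative factor to each operation. The splitting at a record $j$ receives the factor
\[
N_j\,\one\{\dist(y,H_{j,U_j})<\rho_{j+1}/8\}.
\]
The sets $H_{j,u}$ are at mutual distance at least $\rho_{j+1}/4$. So the indicator is non-zero for at most one value of $U_j$, and the factor has conditional expectation at most one.

Next, let $j$ be a mixing time with preceding record $i$, and let $\widetilde U$ be the index that the rerun chooses at time $i$. Given the history up to $A_j$, it is uniform on $\{1,\dots,N_i\}$. By \eqref{eq:move}, applied to the rerun, we have $B_j\subseteq C_{\widetilde U}$, where
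\[
C_u=(1-\lambda_{ij})A_j+\lambda_{ij}\big(H_{i,u}+\tfrac1{16}\rho_{i+1}\B^d\big),\qquad u\leq N_i .
\]
These sets are determined by the history up to $A_j$, and their mutual distances are at least $\lambda_{ij}\rho_{i+1}/8-\rho_j=3\rho_j$. We give this mixing operation the factor
\[
N_i\,\one\{\dist(y,C_{\widetilde U})<\rho_{j+1}/8\},
\]
which again has conditional expectation at most one. All other operations receive the factor one.

The partial products of the factors form a non-negative supermartingale starting at one. Its supremum $\Xi$ satisfies $\bP(\Xi>t)\leq1/t$, and hence $\bE\sqrt\Xi\leq2$. Suppose that $|Y-y|\leq\rho_{J+2}$. Then for every active $j\leq J$,
\[
\dist(y,A_{j+1})\leq\rho_{j+2}+\rho_{j+1}/16<\rho_{j+1}/8 .
\]
Since $A_{j+1}=H_{j,U_j}\subseteq B_j$, all indicators up to time $J$ equal one. So each active time $j\leq J$ contributes at least $e^{m_j}$ to the product. By \eqref{eq:active} we get $\Xi\geq\exp(\frac13\sum_{j\leq J}m_j)$, which proves \eqref{eq:spread}.

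\medskip
\emph{Proof of \eqref{eq:gain}.} Put $\Gamma_j=w(A_j)-w(B_j)$ and $\Delta_j=w(B_j)-w(A_{j+1})\geq0$. By \eqref{eq:wdiam}, both are at most $\sqrt d\rho_j$ in absolute value, and
\begin{equation}\label{eq:telescope}
w(L)=\sum_{j\geq0}(\Gamma_j+\Delta_j).
\end{equation}

We first show that mixing changes the mean width very little. Let $j$ be a mixing time with preceding record $i$. By Minkowski additivity, $\Gamma_j=\lambda_{ij}(w(A_j)-w(\widetilde A_j))$. By \eqref{eq:hull}, both widths are at most $w(B_i)$, so
\[
|\Gamma_j|\leq\lambda_{ij}\big(w(B_i)-w(A_j)\big)+\lambda_{ij}\big(w(B_i)-w(\widetilde A_j)\big).
\]
The law of $\widetilde A_j$ given the history up to $A_j$ equals the law of $A_j$ given the history up to $B_i$. The event that $i$ is a record is determined by the latter history, and $w(B_i)-w(A_j)\geq0$ on this whole event. Consequently,
\begin{align*}
\bE|\Gamma_j|&\leq2\sum_{i\leq j-3}\lambda_{ij}\,\bE\big[\one\{i\text{ is a record}\}\big(w(B_i)-w(A_j)\big)\big]\\
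&\leq2\sum_{i\leq j-3}\lambda_{ij}\sum_{l=i}^{j-1}\bE\big(\Delta_l+|\Gamma_l|\big).
\end{align*}
We sum over $j$. For fixed $l$, the sum of $\lambda_{ij}$ over all $i\leq l<j$ with $j-i\geq3$ is at most $\sum_{h\geq3}32h\kappa^{h-1}\leq1/100$. Writing $V=\bE\sum_j|\Gamma_j|$ and using \eqref{eq:telescope}, we obtain $V\leq(w(L)+2V)/50$. Hence $V\leq w(L)/4$. By Markov's inequality and \eqref{eq:telescope},
\begin{equation}\label{eq:drop}
\bP\Big(\sum_{j\geq0}\Delta_j\geq\frac{w(L)}2\Big)\geq\frac12 .
\end{equation}

It remains to bound $\sum_j\Delta_j$ by the entropies. Write $B_j=(1-\lambda)A_j+\lambda Z$ with $0\leq\lambda\leq\kappa$ and $\diam Z\leq\rho_j$, taking $\lambda=0$ and $Z=A_j$ if $j$ is not a mixing time. The compact set
\[
S=\{x\in A_j:(1-\lambda)x+\lambda z\in A_{j+1}\text{ for some }z\in Z\}
\]
has diameter at most $(\rho_{j+1}+\lambda\rho_j)/(1-\lambda)\leq\rho_j/8$, and $A_{j+1}\subseteq(1-\lambda)S+\lambda Z$. Thus
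\[
\Delta_j\geq(1-\lambda)\big(w(A_j)-w(S)\big)\geq\tfrac12\big(w(A_j)-w_{\rho_j/8}(A_j)\big).
\]
We insert this estimate, with $j+1$ in place of $j$, into Lemma \ref{lem:split} and find
\[
\Delta_j\leq15\rho_j\sqrt{\log(2N_j)}+\tfrac12\Delta_{j+1}.
\]
Summation gives $\sum_j\Delta_j\leq30\sum_j\rho_j\sqrt{m_j}+60D$. Together with \eqref{eq:drop}, this is \eqref{eq:gain}.
\end{proof}

\subsection{Step 2}

We now pass from entropies to polynomials.

\begin{proposition}\label{prop:poly}
There are absolute constants $c_1,C_1\in(0,\infty)$ with the following property. Let $L\subset\R^d$ be compact and convex, and let $D>0$ satisfy $\diam L\leq D$ and $w(L)\geq C_1D$. Then there are a random point $Y\in L$ and random numbers $a_1,\dots,a_{\lfloor d/2\rfloor}\geq0$ with
\[
\sum_la_l=c_1w(L)\qquad\text{and}\qquad\sum_la_l^2\leq D^2,
\]
such that the random polynomial $Q(r)=\prod_l(1+a_l^2r^2)$ satisfies
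\[
\bE\big[Q(r)\,e^{-r^2|Y-y|^2/2}\big]\leq4\qquad\text{for all }r>0\text{ and }y\in\R^d .
\]
\end{proposition}
\begin{proof}
Take $Y$ and $(m_j)$ from Proposition \ref{prop:point}, and put $\Lambda=700$ and $b=\kappa^2/4$. For each integer $h\geq0$ such that $(m_j)$ visits the interval $[4^h\Lambda,4^{h+1}\Lambda)$, select the first index $j$ at which it does so, and put $n_j=4^h$. Let $\mathcal J$ be the set of selected indices. The $n_j$ are distinct powers of four and $(m_j)$ is non-decreasing, so
\begin{equation}\label{eq:degree}
\sum_{j\in\mathcal J,\ j\leq i}n_j\leq\frac{4m_i}{3\Lambda}\qquad\text{for all }i\geq0 .
\end{equation}
Let $(a_l)$ consist of $n_j$ copies of $b\rho_j/\sqrt{n_j}$ for each $j\in\mathcal J$. By \eqref{eq:degree} there are at most $d/2$ such terms, and we fill up with zeros. Then $\sum_la_l^2\leq b^2\sum_j\rho_j^2\leq D^2$. Grouping the indices $j$ according to the interval that contains $m_j$, we also see that
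\begin{equation}\label{eq:suma}
\sum_{j\geq0}\rho_j\sqrt{m_j}\leq2\sqrt\Lambda D+4\sqrt\Lambda\sum_{j\in\mathcal J}\rho_j\sqrt{n_j}=2\sqrt\Lambda D+\frac{4\sqrt\Lambda}b\sum_la_l .
\end{equation}

We claim that for all $r>0$ and $t\geq0$,
\begin{equation}\label{eq:growth}
\log Q(r)=\sum_{j\in\mathcal J}n_j\log\Big(1+\frac{b^2r^2\rho_j^2}{n_j}\Big)\leq\frac{r^2t^2}2+\frac16\sum_{j\geq0}m_j\one\{t\leq\rho_{j+2}\}.
\end{equation}
The case $t=0$ follows by letting $t\downarrow0$, so let $t>0$. Let $J$ be the largest $j\geq0$ with $t\leq\rho_{j+2}$, and put $J=-1$ if there is none. Then $\rho_{J+3}<t$. The terms with $j>J$ contribute at most
\[
b^2r^2\sum_{j>J}\rho_j^2\leq2b^2\kappa^{-4}r^2t^2=r^2t^2/8 .
\]
For $j\leq J$, the ratio $v_j=\rho_j/t$ lies between $\kappa^{-(J-j+2)}$ and $\kappa^{-(J-j+3)}$. Hence $\sum_{j\leq J}v_j^{-2}\leq1$ and $\log v_j\leq21(J-j+1)$. Using $1+xv^2\leq v^4(1+xv^{-2})$ for $x\geq0$ and $v\geq1$, we get
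\[
n_j\log\Big(1+\frac{b^2r^2\rho_j^2}{n_j}\Big)\leq84\,n_j(J-j+1)+b^2r^2t^2v_j^{-2}.
\]
By \eqref{eq:degree},
\[
84\sum_{j\in\mathcal J,\ j\leq J}n_j(J-j+1)=84\sum_{i=0}^J\ \sum_{j\in\mathcal J,\ j\leq i}n_j\leq\frac{112}\Lambda\sum_{i=0}^Jm_i .
\]
As $112/\Lambda\leq1/6$ and $b^2+1/8\leq1/2$, this proves \eqref{eq:growth}.

Taking $t=|Y-y|$ in \eqref{eq:growth} and applying \eqref{eq:spread} gives $\bE[Q(r)e^{-r^2|Y-y|^2/2}]\leq2$. If $C_1$ is large enough, \eqref{eq:gain} and \eqref{eq:suma} show that $\sum_la_l\geq c_1w(L)$ with probability at least $1/2$, for an absolute constant $c_1>0$. We condition on this event, which at most doubles the expectation. Finally, we multiply all $a_l$ by a common random factor in $(0,1]$ so that their sum equals $c_1w(L)$. This increases neither $Q$ nor $\sum_la_l^2$.
\end{proof}

\subsection{Step 3}

We use one half of the coordinates for the multiplier and the other half to absorb its growth.

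\begin{proof}[Proof of Theorem \ref{thm:Gauss}]
Let $D=\diam K$, and assume that the origin is an interior point of $K$. Split the coordinates into two groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. The body $K$ lies in the Minkowski sum of the two corresponding projections, so one of them has mean width at least $w(K)/2$. Thus we can write $\R^n=\R^k\times\R^d$ with $|k-d|\leq1$, where the projection $L$ of $\frac12K$ onto $\R^d$ satisfies $w(L)\geq w(K)/4$. Put $\sigma=c_1w(L)$. We choose $C_0$ so large that
\[
w(L)\geq C_1D,\qquad\sigma^2\geq162D^2\qquad\text{and}\qquad k\geq3,
\]
the last of which is possible by \eqref{eq:wdiam}. Let $Y$, $(a_l)$ and $Q$ be given by Proposition \ref{prop:poly}. There are at most $d/2\leq k$ numbers $a_l$, and their sum is $\sigma$. Let $X$ be the point of least norm in $\frac12K$ that projects to $Y$. It is a Borel function of $Y$.

\medskip
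\emph{The multiplier.} Define
\[
P(s)=\frac1{\sigma s}\,\mathrm{Im}\prod_l(1+\ii a_ls),\qquad s\in\R .
\]
This is an even real random polynomial with bounded coefficients and $P(0)=1$. We claim that
\begin{equation}\label{eq:P}
P(s)^2\leq\frac{Q(s)}{1+\sigma^2s^2/3},\qquad s>0 .
\end{equation}
Put $x=\sigma s$. Then $P(s)^2=Q(s)\sin^2(\vartheta)/x^2$, where $\vartheta=\sum_l\arctan(a_ls)\in[0,x]$. If $x\leq\pi/2$, then $\sin^2\vartheta\leq\sin^2x\leq x^2/(1+x^2/3)$, because $1/\sin^2x\geq1/x^2+1/3$. If $x>\pi/2$, then $\sin^2\vartheta\leq1\leq x^2/(1+x^2/3)$. This proves \eqref{eq:P}.

\medskip
\emph{The measure.} For $\xi=(\xi',\xi'')\in\R^k\times\R^d$, put
\[
\Phi(\xi)=\bE\Big[P\Big(\frac{|\xi'|}{\sqrt{3k}}\Big)e^{\ii\langle X,\xi\rangle}\Big].
\]
Since $P$ is even, $P(|\xi'|/\sqrt{3k})$ is the symbol of a random differential operator $\mathcal D$ with real constant coefficients, namely a polynomial in the Laplace operator of $\R^k$. Let $\varphi$ be a smooth probability density supported in $\frac12K$, and let $\mu$ be the signed measure with density
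\[
x\mapsto\bE\big[(\mathcal D\varphi)(x-X)\big].
\]
This density is bounded and vanishes outside $\frac12K+\frac12K=K$. We have $\widehat\mu=\widehat\varphi\,\Phi$. So $\mu$ has mass one and $|\widehat\mu|\leq|\Phi|$.

\medskip
\emph{The energy.} Let $G=(G',G'')$ be an independent standard Gaussian vector in $\R^k\times\R^d$, and put $T=|G'|^2/(3k)$. Then
\[
\bE\,T^j=\prod_{i=0}^{j-1}\frac{k+2i}{3k}\leq1\quad(0\leq j\leq k),\qquad\bE\,T^{-1}=\frac{3k}{k-2}\leq9 .
\]
Fix $r>0$, put $z=\sigma^2r^2/27$, and write $\bE_T$ for the expectation over $T$ alone. As a polynomial in $s^2$, $Q(s)$ has non-negative coefficients and degree at most $k$. Hence $\bE_TQ(r\sqrt T)\leq Q(r)$. An increasing and a decreasing function of $T$ have non-positive covariance, so \eqref{eq:P} gives
\begin{equation}\label{eq:ET}
\bE_T\,P(r\sqrt T)^2\leq Q(r)\,\bE\,\frac{T^{-1}}{T^{-1}+9z}\leq\frac{Q(r)}{1+z}.
\end{equation}
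The last step is Jensen's inequality for the increasing concave function $u\mapsto u/(u+9z)$.

Let $(\widetilde X,\widetilde Y,\widetilde P)$ be an independent copy of $(X,Y,P)$. We expand $|\Phi(rG)|^2$ and first integrate over $G''$, on which the multipliers do not depend. This produces the positive kernel $e^{-r^2|Y-\widetilde Y|^2/2}$. The remaining phase factor has modulus one. Thus \eqref{eq:fourier}, the inequality $|ab|\leq(a^2+b^2)/2$ and \eqref{eq:ET} yield
\begin{align*}
\mathcal E_r(\mu)&\leq\bE\Big[\big|P(r\sqrt T)\widetilde P(r\sqrt T)\big|\,e^{-r^2|Y-\widetilde Y|^2/2}\Big]\\
&\leq\bE\Big[P(r\sqrt T)^2e^{-r^2|Y-\widetilde Y|^2/2}\Big]\leq\frac1{1+z}\,\bE\Big[Q(r)e^{-r^2|Y-\widetilde Y|^2/2}\Big].
\end{align*}
The last expectation is at most $4$, by Proposition \ref{prop:poly} applied conditionally on $\widetilde Y$. It is also at most $e^{D^2r^2}$, because $\sum_la_l^2\leq D^2$. Since $\min\{4,e^x\}\leq1+3x$ for $x\geq0$, and $3D^2r^2\leq z/2$, we arrive at
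\[
\mathcal E_r(\mu)\leq\frac{\min\{4,1+z/2\}}{1+z}\leq\frac1{1+z/8}.
\]
The second inequality is checked separately for $z\leq6$ and $z\geq6$. As $\sigma\geq c_1w(K)/4$, the theorem follows with $c_0=c_1/60$.
\end{proof}

\subsection{Completion of the proofs}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The upper bounds are Proposition \ref{prop:upper}. If $w(K)<C_0\diam K$, put mass $1/2$ at each endpoint of a diameter. This gives $M_\alpha(K)\geq\frac12(w(K)/C_0)^\alpha$.

Otherwise, let $\mu$ be the measure from Theorem \ref{thm:Gauss} and put $\tau=c_0w(K)$. Then
\[
1-\mathcal E_r(\mu)\geq\frac{\tau^2r^2}{1+\tau^2r^2}\geq\frac12\big(1-e^{-\tau^2r^2/2}\big)\qquad\text{for all }r>0 .
\]
By \eqref{eq:energy} and \eqref{eq:power}, $I_\alpha(\mu)\geq\frac12\tau^\alpha$. Since $\alpha<2$, the lower bound holds in both cases with $c=\frac12\min\{1,c_0,1/C_0\}^2$.
\end{proof}

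\begin{proof}[Proof of Corollary \ref{cor:lp}]
We have $w(\B_p^n)=\bE\|G\|_{p^*}$. It is standard that, up to absolute constants, $\bE\|G\|_q$ equals $\sqrt{\min\{q,\log(2n)\}}\,n^{1/q}$ for $1\leq q\leq\infty$. Now apply Theorem \ref{thm:Main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:mag}]
By scaling we may take $t=1$. Both $\Mag(K)$ and $V_1(K)$ are suprema over the polytopes contained in $K$, and the case of a single point is trivial. Passing to affine hulls, we may therefore assume that $K\in\K^n$. The upper bound is then \eqref{eq:meckes}.

If $w(K)<C_0\diam K$, then $\Mag(K)\geq1+\frac12\diam K\geq1+w(K)/(2C_0)$, because $K$ contains a segment of length $\diam K$. Otherwise, take $\mu$ and $\tau$ as in the proof of Theorem \ref{thm:Main}. For a standard Gaussian variable $g$ and $s\geq0$ we have $e^{-s}=\bE\,e^{-s^2/(2g^2)}$. Hence
\[
\frac1{\Mag(K)}\leq\bE\,\mathcal E_{1/|g|}(\mu)\leq\bE\,\frac{g^2}{g^2+\tau^2}.
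\]
If $\tau\geq1$, the right-hand side is at most $1/(1+\tau^2)$ by Jensen's inequality. If $\tau\leq1$, it is at most $1-\frac12\bP(|g|\leq\tau)\leq1-\tau/5$. In both cases $\Mag(K)\geq1+\tau/5$, which is the required bound.
\end{proof}

\end{document}
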